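\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Inducibility of nonagons and decagons\\ in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending the pentagon problem of Erd\H{o}s, Grzesik and Kielak conjectured that for $k\geq 5$, a triangle-free graph on $n$ vertices has at most $(n/k)^k$ induced cycles of length $k$.
The conjecture is known for $k=5$ and for large $k$, and it has been checked numerically for $k\leq 8$.
We prove the next two cases, $k=9$ and $k=10$, without a computer, and we determine the large extremal graphs.
\end{abstract}

All graphs in this paper are finite and simple.
We write $C_k$ for the cycle on $k$ vertices, and $N_k(G)$ for the number of induced copies of $C_k$ in a graph $G$.
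A \emph{blow-up} of $C_k$ consists of disjoint independent sets $X_i$, $i\in\mathbb{Z}_k$, together with all edges between $X_i$ and $X_{i+1}$ for each $i$.
It is \emph{balanced} if the sizes of these sets differ by at most one.
For $k\geq5$, such a graph is triangle-free and has exactly $\prod_i|X_i|$ induced copies of $C_k$.

Pippenger and Golumbic~\cite{PG} conjectured in 1975 that for $k\geq5$, the maximum of $N_k(G)$ over $n$-vertex graphs is $(1+o(1))n^k/(k^k-k)$, the value obtained by iterating the balanced blow-up.
Balogh, Hu, Lidick\'y, and Pfender~\cite{BHLP} proved this for $k=5$.
The case $k=6$ was treated by Brandt, Lidick\'y, and Pfender, see~\cite{six}, and all sufficiently large $k$ were settled very recently~\cite{long,longpaths}.
For arbitrary $k\geq5$, Kr\'al', Norin, and Volec~\cite{KNV} showed that $N_k(G)\leq 2(n/k)^k$.

Iterating the blow-up creates triangles, so a simpler answer is expected when triangles are forbidden.
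For $k=5$ this is the pentagon problem of Erd\H{o}s.
Gy\H{o}ri~\cite{Gyori} came within a factor of $1.03$ of the bound $(n/5)^5$, and the bound itself was proved with flag algebras by Grzesik~\cite{Grzesik} and by Hatami et al.~\cite{HHKNR}.
Grzesik and Kielak~\cite{GK} proposed that the same holds for every length.

\begin{conjecture}[Grzesik and Kielak~\cite{GK}]\label{conj}
For every $k\geq5$, every triangle-free graph $G$ on $n$ vertices satisfies $N_k(G)\leq(n/k)^k$.
\end{conjecture}

They proved the bound for odd $k\geq7$ under the stronger assumption that $G$ has no shorter odd cycle.
They also reported a numerical verification of Conjecture~\ref{conj} for $k\leq8$ by flag algebra software.
The conjecture is proved for all sufficiently large $k$ in~\cite{long}.

We do not prove Conjecture~\ref{conj} in full.
We settle the first two lengths beyond the range of the numerical verification.
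The same argument covers hexagons, so we include them.

\begin{theorem}\label{thm:main}
Let $k\in\{6,9,10\}$. Every triangle-free graph $G$ on $n$ vertices satisfies
\[
N_k(G)\leq\left(\frac nk\right)^k.
\]
If $k$ divides $n$, or if $n$ is large enough, then $N_k$ is maximized over $n$-vertex triangle-free graphs exactly by the balanced blow-ups of $C_k$.
\end{theorem}

We bound $N_k(G)$ by showing that a random search finds each induced cycle with probability at least $(k/n)^k$.
This way of counting is due to Kr\'al', Norin, and Volec~\cite{KNV}.
It was also used in~\cite{GK}, and by Choi, Lidick\'y, and Pfender~\cite{CLP}, who averaged over several different orders of building a directed path.
A search that simply walks along the cycle loses a factor of two, since in a blow-up its third vertex falls into the class of the first one half of the time.
Our search avoids this loss by placing disjoint edges until two of them can be joined into a path.

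In Section~\ref{sec:stab}, we prove the upper bound together with an error term that measures the distance from a blow-up.
In Section~\ref{sec:exact}, we use this term to find the extremal graphs.

\section{Stability}\label{sec:stab}

Let $C$ be an induced $k$-cycle in $G$ and let $v\in V(C)$.
A vertex $w$ of $G$ is a \emph{clone} of $v$ if $w$ and $v$ have the same neighbors on $C$.
In particular, $v$ is a clone of itself.
Let $b(C)$ be the number of vertices of $G$ that are not clones of any vertex of $C$.
The goal of this section is the following inequality.

\begin{lemma}\label{lem:stab}
Let $k\in\{6,9,10\}$ and let $G$ be a triangle-free graph on $n$ vertices. Then
\[
N_k(G)+\frac{k}{45n}\sum_C b(C)\leq\left(\frac nk\right)^k,
\]
where the sum is over the induced $k$-cycles of $G$.
\end{lemma}

We first reduce the problem to a calculation on $C_k$ itself.
A \emph{search} in a graph tosses one fair coin and then picks vertices $z_1,\ldots,z_k$ in turn.
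The \emph{trace} of a vertex $w$ at step $t$ is the set of indices $i<t$ such that $w$ is adjacent to $z_i$.
At each step, the rules of the search declare some traces \emph{admissible}.
This may depend only on the coin and on the adjacencies among $z_1,\ldots,z_{t-1}$.
The \emph{candidates} are all vertices with an admissible trace, whether picked before or not, and $z_t$ is a uniformly random candidate.
The search stops if there is no candidate.

Call a search \emph{exact} if, when run in $C_k$, it always picks $k$ distinct vertices.
Consider the random run of an exact search in $C_k$, and let $c_t$ be the number of candidates at step $t$.
A set $I\subseteq V(C_k)$ \emph{passes} step $t$ if $\{i<t: z_i\in I\}$ is admissible.
In other words, an additional vertex with neighborhood $I$ would be a candidate.
The \emph{load} of $I$ is
\[
h(I)=\mathbb{E}\sum_{t=1}^k\frac{\mathbf{1}[I\text{ passes step }t]}{c_t}.
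\]
If $I$ is the neighborhood of a vertex $v$ of $C_k$, then
\begin{equation}\label{eq:clone}
h(I)=\sum_{t=1}^k\mathbb{P}(z_t=v)=1.
\end{equation}

\begin{lemma}\label{lem:load}
Let $C$ be an induced $k$-cycle in a graph $G$.
The probability that an exact search in $G$ picks precisely the vertices of $C$ is at least
\[
k^k\Bigg(\sum_{w\in V(G)}h\big(N(w)\cap V(C)\big)\Bigg)^{-k}.
\]
\end{lemma}

\begin{proof}
Since $C$ is induced, each run of the search in $C$ is also a run in $G$, with the same admissible traces.
Let $n_t$ be the number of candidates in $G$ at step $t$ of such a run.
Its probability is $\frac12\prod_t c_t^{-1}$ in $C$, and $\frac12\prod_t n_t^{-1}$ in $G$.
Taking expectations over the run in $C$, we see that the probability in question is
\[
\mathbb{E}\prod_{t=1}^k\frac{c_t}{n_t}
\geq k^k\,\mathbb{E}\Bigg[\Bigg(\sum_{t=1}^k\frac{n_t}{c_t}\Bigg)^{-k}\Bigg]
\geq k^k\Bigg(\mathbb{E}\sum_{t=1}^k\frac{n_t}{c_t}\Bigg)^{-k},
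\]
by the AM-GM inequality and Jensen's inequality.
A vertex $w$ is counted by $n_t$ if and only if $N(w)\cap V(C)$ passes step $t$.
So the last expectation is the sum in the statement.
\end{proof}

From now on $k\in\{6,9,10\}$.
Let $r=\lceil k/4\rceil$.
Our search has three phases.

\begin{description}
\item[Phase 1.] This phase has at most $r$ rounds.
In each round, pick a vertex with no picked neighbor, and then pick a neighbor of it that has at most one other picked neighbor.
If it does have another picked neighbor, then a path on four vertices has appeared, and we go to Phase~3.

\item[Phase 2.] Otherwise the picked vertices induce $r$ disjoint edges.
Pick a vertex with exactly two picked neighbors, lying in different edges.
This creates a path on five vertices.

\item[Phase 3.] The picked vertices now induce a path and at most one further edge, called the \emph{spare edge}.
Use the coin to name one end of the path the \emph{head} and the other the \emph{tail}.
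While at least two steps remain, pick a vertex whose only neighbor on the path is the head, and append it to the path.
If it is adjacent to the spare edge, append the spare edge too.
The new end of the path becomes the head.
If exactly two steps remain and the spare edge has not been appended, we also require the new vertex to have a neighbor in the spare edge; such a step is \emph{special}.
In the last step, pick a vertex whose picked neighbors are exactly the head and the tail.
\end{description}

If the adjacencies among the picked vertices cannot arise in a run in $C_k$, then the search stops.

\begin{claim}\label{cl:exact}
The search is exact. In $C_k$, the second step of each round has two candidates, and each step of Phase~3 has one.
\end{claim}

\begin{proof}
At the start of a round, the picked vertices induce at most $r-1$ disjoint edges.
At most $4(r-1)<k$ vertices have a picked neighbor, and these include all picked vertices.
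Hence there is a candidate, and every candidate is new.
The two neighbors of the chosen candidate are new as well, and they are the candidates for the next step.

Call a maximal path of unpicked vertices a \emph{gap}, and call its number of vertices its \emph{size}.
In Phase~2 there are $r$ gaps of total size $k-2r<2r$, so some gap has size one.
The candidates are the vertices forming gaps of size one.

In Phase~3, the predecessor of the head has a second neighbor on the path, and this neighbor is not the tail.
So it is never a candidate.
The other neighbor of the head is always a candidate; in a special step this holds because both gaps have size one.
\end{proof}

\begin{claim}\label{cl:load}
If $I$ is an independent set of $C_k$ that is not the neighborhood of a vertex, then $h(I)\leq 44/45$.
\end{claim}

\begin{proof}
Identify $V(C_k)$ with $\mathbb{Z}_k$ and let $e_i=\{i,i+1\}$.
The distribution of the run is invariant under the automorphisms of $C_k$, and hence so is $h$.
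In particular,
\begin{equation}\label{eq:rot}
k\,h(I)=\mathbb{E}\sum_{t=1}^k\frac{a_t}{c_t},
\end{equation}
where $a_t$ is the number of $i\in\mathbb{Z}_k$ such that the rotation $I+i$ passes step $t$.
Let
\[
j=|I|\qquad\text{and}\qquad Z=\{i: e_i\cap I=\emptyset\}.
\]
As $I$ meets every edge at most once, $|Z|=k-2j$.
The \emph{spacings} of $I$ are the lengths of the $j$ arcs into which $I$ divides the cycle.
Let $s_p$ be the number of spacings larger than $p$.

The second step of a round is passed by at most $j$ rotations, so it contributes at most $j/2$ to the sum in~\eqref{eq:rot}.
The first step of round two has $k-4$ candidates and is passed by $k-2j$ rotations.
Thus the first two rounds contribute at most
\begin{equation}\label{eq:two}
1+j+\frac{k-2j}{k-4}.
\end{equation}
Rotating a run does not change $a_t$ or $c_t$, so we may assume that round one picks $e_0$.
Round two then has $2(k-4)$ equally likely outcomes.
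It creates a path with probability $1/(k-4)$, and it picks each of $e_3,\ldots,e_{k-3}$ with probability $1/(k-4)$.

In Phase~3, number the positions along the path $0,1,2,\ldots$, starting at the tail.
When the head is at position $p$, a rotation that passes a step other than the last contains position $p$ and avoids positions $0,\ldots,p-1$.
There are $s_p$ such rotations.
In a special step $p=k-5$, and the rotation must also contain position $k-3$ or $k-2$.
So a special step contributes at most $s^*$, where $s^*=1$ if $I$ has both a spacing at least $k-4$ and a spacing at most $3$, and $s^*=0$ otherwise.
The last step contributes nothing, since the only independent set that passes it is the neighborhood of the last vertex.

Suppose $k=6$.
With probability $1/2$, round two creates a path and the remaining steps contribute $s_3$.
Otherwise Phase~2 has two candidates and is passed by at most $2j$ rotations, and only the last step follows.
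Hence
\[
6h(I)\leq 4+\frac{s_3+j}{2}\leq\frac{11}{2},
\]
because $j\leq3$, $s_3\leq1$, and $s_3=0$ when $j=3$.

Now suppose $k\in\{9,10\}$, and consider round three.
A gap of size $g\geq3$ contains $g-2$ candidates, and smaller gaps contain none.
Let $c$ be the total number of candidates.
For each gap of size $g\geq3$, the round shortens this gap by two and creates a path with probability $1/c$, and it places a third disjoint edge inside this gap with probability $(g-3)/c$.
This gives the following outcomes, with probabilities in the last column conditional on the row.
\[
\begin{array}{c|c|c|c|c|l}
k&\text{second edge}&\text{prob.}&\text{gaps}&c&\text{outcome of round three}\\ \hline
9&e_3,e_6&2/5&1,4&2&\text{path, gaps }1,2\ (1/2);\ \text{three edges }(1/2)\\
9&e_4,e_5&2/5&2,3&1&\text{path, gaps }1,2\\ \hline
10&e_3,e_7&1/3&1,5&3&\text{path, gaps }1,3\ (1/3);\ \text{three edges }(2/3)\\
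10&e_4,e_6&1/3&2,4&2&\text{path, gaps }2,2\ (1/2);\ \text{three edges }(1/2)\\
10&e_5&1/6&3,3&2&\text{path, gaps }1,3
\end{array}
\]
If Phase~2 occurs, then up to rotation the three edges are $e_0,e_3,e_6$.
For $k=9$ this has probability $1/5$, there are three candidates, and gaps $1,1$ remain afterwards.
For $k=10$ it has probability $7/18$, there are two candidates, and gaps $1,2$ remain.

Define
\begin{align*}
M_d&=|\{i\in\mathbb{Z}_k: i\in Z\text{ and }i+d\in Z\}|,\\
B&=|\{i\in\mathbb{Z}_k:\text{exactly one of }i,\ i+3,\ i+6\text{ is in }Z\}|.
\end{align*}
Then $M_d=M_{k-d}$ rotations avoid both $e_0$ and $e_d$, and $B$ rotations pass Phase~2.
So round three and Phase~2 together contribute at most
\begin{equation}\label{eq:three}
\begin{aligned}
&\frac{M_3}{5}+\frac{2M_4}{5}+\frac{2j}{5}+\frac{B}{15}&&\text{if }k=9,\\
&\frac{M_3}{9}+\frac{M_4}{6}+\frac{M_5}{12}+\frac{5j}{12}+\frac{7B}{36}&&\text{if }k=10.
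\end{aligned}
\end{equation}

Because of the coin, each of the two gaps is equally likely to lie between the head and the spare edge.
The next table lists the possible starts of Phase~3 and the positions of the head in all steps but the last.
A star marks a special step.
\[
\begin{array}{c|c|c|c|l}
k&\text{path vertices}&\text{gap before spare edge}&\text{prob.}&\text{head positions}\\ \hline
9&4&\text{no spare edge}&2/10&3,4,5,6\\
9&4&1&3/10&3,6\\
9&4&2&3/10&3,4^*\\
9&5&1&2/10&4^*\\ \hline
10&4&\text{no spare edge}&6/36&3,4,5,6,7\\
10&4&1&5/36&3,6,7\\
10&4&2&6/36&3,4,7\\
10&4&3&5/36&3,4,5^*\\
10&5&1&7/36&4,7\\
10&5&2&7/36&4,5^*
\end{array}
\]
Hence Phase~3 contributes at most $S/30$ if $k=9$ and at most $S/36$ if $k=10$, where
\[
S=\begin{cases}
24s_3+6s_4+6s_5+15s_6+15s^*&\text{if }k=9,\\
22s_3+31s_4+6s_5+11s_6+24s_7+12s^*&\text{if }k=10.
\end{cases}
\]
Adding~\eqref{eq:two} and~\eqref{eq:three}, we obtain
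\begin{align}
270\,h(I)&\leq 84+30j+6M_3+12M_4+2B+S&&\text{if }k=9,\label{eq:nine}\\
360\,h(I)&\leq 96+39j+4M_3+6M_4+3M_5+7B+S&&\text{if }k=10.\label{eq:ten}
\end{align}

It remains to go through the sets $I$ up to rotation and reflection.
The spacings are at least two and, for nonempty $I$, they sum to $k$.
The set $\{0,2\}$ is excluded by assumption.
For $k=9$, the complete list is as follows.
\[
\begin{array}{l|l|cccc|c}
I&Z&M_3&M_4&B&S&\text{bound~\eqref{eq:nine}}\\ \hline
\emptyset&\mathbb{Z}_9&9&9&0&0&246\\
\{0\}&\{1,\ldots,7\}&5&5&0&51&255\\
\{0,3\}&\{1,4,5,6,7\}&3&2&6&51&249\\
\{0,4\}&\{1,2,5,6,7\}&2&4&3&54&264\\
\{0,2,4\}&\{5,6,7\}&0&0&9&45&237\\
\{0,2,5\}&\{3,6,7\}&1&1&3&24&222\\
\{0,3,6\}&\{1,4,7\}&3&0&0&0&192\\
\{0,2,4,6\}&\{7\}&0&0&3&0&210
\end{array}
\]
Thus $h(I)\leq264/270=44/45$.
For $k=10$, the sets with $j\leq3$ are the following.
\[
\begin{array}{l|l|ccccc|c}
I&Z&M_3&M_4&M_5&B&S&\text{bound~\eqref{eq:ten}}\\ \hline
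\emptyset&\mathbb{Z}_{10}&10&10&10&0&0&226\\
\{0\}&\{1,\ldots,8\}&6&6&6&0&94&307\\
\{0,3\}&\{1,4,5,6,7,8\}&4&3&2&5&82&331\\
\{0,4\}&\{1,2,5,6,7,8\}&3&4&4&4&81&331\\
\{0,5\}&\{1,2,3,6,7,8\}&2&4&6&2&106&344\\
\{0,2,4\}&\{5,6,7,8\}&1&0&0&8&71&344\\
\{0,2,5\}&\{3,6,7,8\}&1&1&2&6&53&324\\
\{0,2,6\}&\{3,4,7,8\}&1&2&2&4&44&307\\
\{0,3,6\}&\{1,4,7,8\}&3&2&0&2&22&273
\end{array}
\]
If $j=4$, then $|Z|=2$, so $M_d\leq2$ and $B\leq6$.
Moreover, no spacing exceeds four and at most one equals four, so $S\leq22$.
The right side of~\eqref{eq:ten} is then at most $252+26+42+22=342$.
If $j=5$, then $Z=\emptyset$ and $S=0$, and the right side is $291$.
In all cases $h(I)\leq344/360<44/45$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let $C$ be an induced $k$-cycle of $G$.
Since $G$ is triangle-free, every set $N(w)\cap V(C)$ is independent.
By~\eqref{eq:clone} and Claim~\ref{cl:load}, the loads of these sets sum to at most $n-b(C)/45$.
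By Claim~\ref{cl:exact} and Lemma~\ref{lem:load}, the search in $G$ finds $C$ with probability at least
\[
\left(\frac kn\right)^k\left(1-\frac{b(C)}{45n}\right)^{-k}\geq\left(\frac kn\right)^k\left(1+\frac{k\,b(C)}{45n}\right).
\]
These events are disjoint for different cycles, so their probabilities sum to at most one.
\end{proof}

\section{Exact Result}\label{sec:exact}

In an extremal graph, Lemma~\ref{lem:stab} leaves very little room for vertices that are not clones.
We use this to find a cycle whose clones form a blow-up up to a bounded number of pairs.
We then show that a single wrong pair already costs too many cycles.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality $N_k(G)\leq(n/k)^k$ is part of Lemma~\ref{lem:stab}.
Let $n$ be divisible by $k$ or sufficiently large, and let $G$ maximize $N_k$ among triangle-free graphs on $n$ vertices.
A balanced blow-up has $(n/k)^k-O(n^{k-2})$ induced $k$-cycles, and exactly $(n/k)^k$ when $k$ divides $n$.
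So Lemma~\ref{lem:stab} gives
\begin{equation}\label{eq:few}
\sum_C b(C)=O(n^{k-1}),\qquad\text{and}\qquad\sum_C b(C)=0\ \text{ if $k$ divides $n$}.
\end{equation}

For an induced cycle $C=v_0v_1\cdots v_{k-1}$, let $X_i(C)$ be the set of clones of $v_i$.
If $b(C)=0$, then these sets partition $V(G)$, and we let $G_C$ be the blow-up of $C_k$ with these classes.
A pair of vertices is \emph{wrong} if it is an edge in exactly one of $G$ and $G_C$.
Let $f(C)$ be the number of wrong pairs.
Two vertices of the same class have a common neighbor, so they are not adjacent and never form a wrong pair.

\begin{claim}\label{cl:wrong}
$\displaystyle\sum_{C:\,b(C)=0}f(C)\leq n\sum_C b(C)$.
\end{claim}

\begin{proof}
For $u\in X_i(C)$, let $C_u$ be the induced cycle obtained from $C$ by replacing $v_i$ with $u$.
Suppose $b(C)=0$ and $\{u,w\}$ is wrong.
Then $w$ is adjacent to exactly one of $u$ and $v_i$.
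Since $w$ has two neighbors on $C$, it has one or three on $C_u$, so it is counted by $b(C_u)$.
Hence $f(C)\leq\sum_u b(C_u)$.
The pair $(C,u)$ can be recovered from $C_u$ and the vertex $v_i$, so each cycle arises as $C_u$ at most $n$ times.
\end{proof}

\begin{claim}\label{cl:blowup}
$G$ is a blow-up of $C_k$.
\end{claim}

\begin{proof}
If $k$ divides $n$, then~\eqref{eq:few} and Claim~\ref{cl:wrong} give $b(C)=f(C)=0$ for every $C$, and we are done.
So assume that $n$ is large, and put $\varepsilon=k^{-k}/2$.

The set $X_i(C)$ contains $v_i$ and is determined by the other $k-1$ vertices of $C$.
Hence at most $\varepsilon n^k$ cycles have a class with fewer than $\varepsilon n$ vertices.
By~\eqref{eq:few}, only $O(n^{k-1})$ cycles have $b(C)>0$.
At least $(\varepsilon-o(1))n^k$ cycles remain, and by Claim~\ref{cl:wrong} one of them, say $C$, has $f(C)=O(1)$.

Suppose $f(C)>0$.
We compare the graphs induced by a $k$-set in $G$ and in $G_C$.
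If the set contains no wrong pair, then the two graphs agree.
Only $O(n^{k-3})$ sets contain two or more wrong pairs.

A set with exactly one wrong pair does not induce $C_k$ in $G$.
Otherwise it would induce in $G_C$ either a path or a cycle with one chord.
Neither of these graphs has two vertices with the same neighborhood, so the set would have one vertex in each class.
But then it would induce $C_k$ in $G_C$, a contradiction.

Finally, a fixed wrong pair lies in at least $(\varepsilon n)^{k-2}$ induced $k$-cycles of $G_C$. Therefore
\[
N_k(G)\leq N_k(G_C)-(\varepsilon n)^{k-2}+O(n^{k-3})<N_k(G_C).
\]
As $G_C$ is triangle-free, this contradicts the choice of $G$. Hence $G=G_C$.
\end{proof}

By Claim~\ref{cl:blowup}, $N_k(G)$ is the product of the $k$ class sizes.
A product of $k$ positive integers with sum $n$ is largest exactly when they differ by at most one.
This completes the proof.
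\end{proof}

\section{Conclusion}

Lemma~\ref{lem:load} proves Conjecture~\ref{conj} for any $k$ admitting an exact search in which every independent set has load at most one.
For a given $k$ and a given search, this is a finite check.
It does not always succeed: for $k=7$, the search of Section~\ref{sec:stab} gives the set $\{0,2,4\}$ load $23/21$.

When $k$ is divisible by four there is a further obstacle.
Phase~1 may end with the edges $e_0,e_4,\ldots,e_{k-4}$.
Every unpicked vertex then has the same trace as a picked one, so no rule based on traces alone can continue without loss.
As far as we know, the shortest length for which Conjecture~\ref{conj} has been neither proved nor checked numerically is now $k=11$.

\end{document}
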